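\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation and Remarks}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wX}{\widetilde{X}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\depth}{depth}
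\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Varieties of maximal sectional regularity]
{A short proof of the classification of varieties of maximal
sectional regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X \subset \PP^r$ be a nondegenerate variety of dimension
$n \geq 2$, codimension $c \geq 3$ and degree $d \geq c+3$ whose
general curve section has Castelnuovo--Mumford regularity $d-c+1$.
Brodmann, Lee, Park and Schenzel showed, for $n=2$ or in
characteristic zero, that either (a) some $n$-plane meets $X$ in a
hypersurface of degree $d-c+1$, or (b) $X$ is a divisor of a specific
class on a cone over $\PP^1 \times \PP^2$. They also described the
varieties in (a) as projections of scrolls. We deduce the whole
classification from the splitting type of one vector bundle on
$\PP^1$. The proof treats all dimensions at once and is valid in
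every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, $X \subset \PP^r$ is a nondegenerate integral
projective variety over an algebraically closed field $\Bbbk$ of any
characteristic. Its dimension $n$, codimension $c$ and degree $d$
satisfy
\[
n \geq 2, \qquad c \geq 3, \qquad e := d-c+1 \geq 4 .
\]
The \emph{Castelnuovo--Mumford regularity} $\reg(Z)$ of a closed
subscheme $Z \subset \PP^r$ is the smallest $m$ for which
$H^i(\mathcal{I}_Z(m-i))$ vanishes for every $i>0$. It bounds the
degrees of the generators of the ideal of $Z$. We call a line
\emph{$k$-secant} to $Z$ if it lies in $Z$ or meets $Z$ in a scheme of
length at least $k$. A $k$-secant line not lying in $Z$ thus forces
$\reg(Z) \geq k$.

Eisenbud and Goto \cite{EG} conjectured the bound $\reg(X) \leq e$.
It fails in general \cite{MP}, but for curves it is a theorem of
Gruson, Lazarsfeld and Peskine \cite{GLP}. They also showed that, in
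our range of degrees, the curves attaining the bound are smooth and
rational and have an $e$-secant line. Smooth varieties of higher
dimension with such a line were studied by Bertin \cite{Be} and Noma
\cite{N}.

One says that $X$ is of \emph{maximal sectional regularity} if
$\reg(X \cap \Lambda) = e$ for a general linear space
$\Lambda = \PP^{c+1}$. Brodmann, Lee, Park and Schenzel
\cite[Theorems 6.3 and 7.1]{BLPS1} classified these varieties,
assuming that $n=2$ or $\operatorname{char}\Bbbk = 0$. There are two
types:
\begin{itemize}
\item[(a)] $X \cap \FF$ is a hypersurface of degree $e$ in some
$n$-plane $\FF$;
\item[(b)] $c=3$, and $X$ is a divisor of class $H+(d-3)F$ on a
rational normal scroll $Y = S(0^{n-2},1,1,1)$. Here $0^{n-2}$ stands
for $n-2$ zeros, $H$ is a hyperplane section and $F$ is a ruling.
\end{itemize}
They showed further that the $e$-secant lines of the curve sections
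sweep out $\FF$ or $Y$, respectively, and they determined which
projections of scrolls give type (a). The surfaces are studied in more
detail in \cite{BLPS2}.

In Theorem \ref{thm:main} we prove all of this by a shorter argument,
with no condition on $\Bbbk$. As in \cite{BLPS1}, we first show that
the normalization of $X$ is a scroll (Proposition
\ref{prop:normalization}). The space $V$ of linear forms on $\PP^r$
then generates a bundle $\cE$ on $\PP^1$. The kernel $\cK$ of
$V \otimes \cO_{\PP^1} \to \cE$ does not change when $X$ is replaced by
a general curve section. Hence a single $e$-secant line shows that at
least $c-1$ of the $c+1$ summands of $\cK$ have degree $-1$. The
summands of degree $-1$ define a scroll containing $X$, and a
parameter count on this scroll leaves only (a) and (b)
(Lemma \ref{lem:dichotomy}).

\begin{remark}
(1) The only earlier proof known to us is the one in \cite{BLPS1}. It
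computes the dimension of the family of $e$-secant lines and then
classifies surfaces by comparing their joins with different secant
lines. Threefolds are treated next, and higher dimensions by induction
and a theorem on the depth of divisors on scrolls. Lemma
\ref{lem:dichotomy} replaces these steps. Fujita's theory of the
$\Delta$-genus \cite{Fu}, used there for the normalization, is not
needed either. Beyond standard facts we use only the theorem of
\cite{GLP} on curves and the del Pezzo--Bertini theorem, both of which
the earlier proof also uses. No result of \cite{BLPS1} is assumed.

(2) Several of our tools have a history. The bundle $\cK$ is used in
\cite{GLP} for curves and in \cite{Be} for smooth scrolls. The two
summands $\cO(-a)$ and $\cO(-b)$ in the proof of Lemma
\ref{lem:linear} have a counterpart in Bertin's construction
\cite[Theorem 1]{Be}. For rational curves, the scroll defined by the
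summands of degree $-1$ appears in Cox and Iarrobino
\cite[Section 4]{CI}; see also \cite{KPU}. Other borrowed arguments
are credited where they occur.
\end{remark}

\section{Curves of maximal regularity and scrolls}

\noindent This section states the two results that we quote and
records an elementary property of $e$-secant lines. We write $\cO(j)$
for $\cO_{\PP^1}(j)$, and $R_j = H^0(\cO(j))$ for the space of binary
forms of degree $j$. Recall the exact sequence
\begin{equation}\label{eq:standard}
0 \to \cO(-1)^{c-1} \to R_{c-1} \otimes \cO \to \cO(c-1) \to 0 .
\end{equation}

\begin{notation}\label{not:curves}
(A) Let $\cC \subset \PP^{c+1}$ be a nondegenerate integral curve of
degree $d \geq c+3$. By \cite{GLP} we have $\reg(\cC) \leq e$, and if
equality holds, then $\cC$ is smooth and rational and has an
$e$-secant line. In that case $\cC$ is said to be of \emph{maximal
regularity}. Conversely, an $e$-secant line forces equality.

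(B) The letter $\Lambda$ always denotes a $(c+1)$-plane of $\PP^r$, so
its codimension is $n-1$. For general $\Lambda$, Bertini's theorem
shows that $\cC_\Lambda := X \cap \Lambda$ is a nondegenerate integral
curve of degree $d$ in $\Lambda$.
\end{notation}

\begin{notation}\label{not:scrolls}
For the following see \cite{EH}. Let $\cE = \bigoplus \cO(a_i)$ with
all $a_i \geq 0$ and $\deg \cE \geq 2$. On the bundle $\PP(\cE)$ of
rank one quotients, let $H$ be the tautological class and $F$ the
class of a fibre. The sections of $H+jF$ are those of $\cE(j)$. The
image of $\PP(\cE)$ under $|H|$ is the rational normal scroll
$S(\cE) = S(a_1,a_2,\dots)$.

(A) The scroll $S(\cE)$ is normal, has degree $\deg \cE$ and is cut
out by quadrics. If exactly $k$ of the $a_i$ vanish, its vertex is a
$(k-1)$-plane, and $\PP(\cE) \to S(\cE)$ is an isomorphism away from
the vertex. If at least two $a_i$ are positive, the preimage of the
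vertex has codimension at least two. We then identify Weil divisors on
$S(\cE)$ with divisors on $\PP(\cE)$.

(B) (del Pezzo--Bertini) A nondegenerate integral variety of dimension
$n$ and degree $d \geq 5$ in $\PP^{d+n-1}$ is a rational normal scroll.
\end{notation}

The uniqueness in the next lemma is known from \cite[Remark 3.1]{BS}.

\begin{lemma}\label{lem:curve}
Let $\cC \cong \PP^1$ be a curve of maximal regularity and degree $d$
in $\PP^{c+1}$, and regard the linear forms on $\PP^{c+1}$ as elements
of $R_d$. Then $\cC$ has exactly one $e$-secant line $\LL$. The linear
forms vanishing on $\LL$ make up a space $fR_{c-1}$ with
$0 \neq f \in R_e$.
\end{lemma}

\begin{proof}
Let $\LL$ be an $e$-secant line. The linear forms vanishing on $\LL$
form a space of dimension $c$. Their greatest common divisor $f$
defines $\cC \cap \LL$, so $\deg f \geq e$. They lie in
$fR_{d-\deg f}$, whose dimension is at most $c$. Hence $\deg f = e$
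and they fill $fR_{c-1}$.

Let $g$ belong in the same way to an $e$-secant line $\LL'$. Since
$fR_{c-1}$ and $gR_{c-1}$ lie in a space of dimension $c+2$, their
intersection has dimension at least $c-2>0$. It consists of multiples
of $\lcm(f,g)$, so $\deg \lcm(f,g) \leq d-c+3 = e+2$. Therefore
$\deg \gcd(f,g) \geq e-2 \geq 2$. So $\LL$ and $\LL'$ share a subscheme
of length two, and they coincide.
\end{proof}

\section{Sectionally smooth rational varieties}

\noindent For $n=2$ or $\operatorname{char}\Bbbk=0$, the next
proposition is contained in \cite[Theorem 4.1]{BLPS1}. We give a
direct proof in all cases. It adapts the classical argument that a
bundle on $\PP^n$ is trivial if it is trivial on all lines through one
point \cite[Chapter I, Theorem 3.2.1]{OSS}.

\begin{proposition}\label{prop:normalization}
Assume that $\cC_\Lambda$ is smooth and rational for general
$\Lambda$. Then $\dim \Sing(X) \leq n-2$. Moreover, there are a scroll
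$\wX = S(\cE) \subset \PP^{d+n-1}$ of dimension $n$ and degree $d$,
and a $(d-c-2)$-plane $\Gamma$ disjoint from $\wX$, such that the
projection $\pi_\Gamma$ from $\Gamma$ restricts to the normalization
map $\wX \to X$.
\end{proposition}

\begin{proof}
Fix a general $\Lambda$. The smooth curve $\cC_\Lambda$ is cut out on
$X$ by $n-1$ equations, so $X$ is smooth along it. Thus $\Sing(X)$
misses $\Lambda$ and has dimension at most $n-2$.

Let $\nu : \wX \to X$ be the normalization. Choose a hyperplane $M$ of
$\Lambda$ transversal to $\cC_\Lambda$, and project from a hyperplane
of $M$ that misses $X$. This gives a finite morphism
$\phi : \wX \to \PP^n$ of degree $d$. The images of $M$ and $\Lambda$
are a point $p$ and a line $\ell_0 \ni p$. The map $\phi$ is \'etale
over $p$, and $\phi^{-1}(\ell_0) \cong \PP^1$. Put
$\cA = \phi_*\cO_{\wX}$ and define $\cT$ by
\begin{equation}\label{eq:T}
0 \to \cO_{\PP^n} \to \cA \to \cT \to 0 .
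\end{equation}
We claim that $\cT \cong \cO_{\PP^n}(-1)^{d-1}$.

As $\wX$ is normal, $\cA$ satisfies Serre's condition $S_2$. So the
closed set $Z$ where $\cA$ is not locally free has codimension at
least three. It misses $\ell_0$, over which $\wX$ is smooth. Outside
$Z$ the sheaf $\cT$ is locally free, because the section $1$ of $\cA$
vanishes nowhere. At any point $z$ of $Z$, closed or not,
\[
\depth \cT_z \geq \min\{\depth \cA_z,\ \dim \cO_{\PP^n,z}-1\} \geq 2 .
\]
Thus $\cT$ is reflexive, and it suffices to prove the claim outside a
closed set of codimension at least two \cite[Section 1]{H2}.

Let $T \subset \PP^{n-1}$ be the open set of lines through $p$ that
miss $Z$. Let $P = \{(x,\ell) \mid x \in \ell \in T\}$, a
$\PP^1$-bundle over $T$. The curves $\phi^{-1}(\ell)$ are the fibres of
the flat projective morphism $\psi : P \times_{\PP^n} \wX \to T$. Each
is flat and generically \'etale over $\ell$, hence reduced. The finite
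torsion-free $\cO_T$-algebra $\psi_*\cO$ has rank one, by
semicontinuity at $\ell_0$. So it equals $\cO_T$, and all fibres are
connected \cite[III.11.3]{H1}. The structure sheaf of each fibre
therefore has $h^0=1$. It has $\chi=1$ by flatness, and so $h^1=0$. By
\eqref{eq:T}, the bundle $\cT|_\ell$ has no cohomology. This means that
$\cT(1)|_\ell$ is trivial for every $\ell \in T$.

By base change \cite[III.12.11]{H1}, the pullback of $\cT(1)$ to $P$
comes from a bundle on $T$. Restricting to the section
$\{p\} \times T$ shows that this bundle is trivial. Hence $\cT(1)$ is
trivial on $P \setminus (\{p\} \times T)$. This is an open subset of
$\PP^n$ whose complement, the union of $p$ and the lines joining $p$ to
$Z$, has dimension at most $n-2$. The claim follows.

Now \eqref{eq:T} gives $h^0(\nu^*\cO_X(1)) = (n+1)+(d-1) = d+n$. Let
$X' \subset \PP^{d+n-1}$ be the image of $\wX$ under this complete
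linear system. Then $\nu$ factors as $\wX \to X' \to X$, where the
second map is the projection from a $(d-c-2)$-plane $\Gamma$ disjoint
from $X'$. Both maps are finite and birational, so $\deg X' = d$. By
\ref{not:scrolls}(B), $X'$ is a scroll. In particular it is normal, so
$\wX = X'$.
\end{proof}

\section{The extremal variety}

\noindent Suppose that $X$ is of maximal sectional regularity.
Following \cite{BLPS1}, let $\cU(X)$ be the largest open set of
$(c+1)$-planes $\Lambda$ for which $\cC_\Lambda$ is a curve of maximal
regularity. Write $\LL_\Lambda$ for the $e$-secant line of
$\cC_\Lambda$. The \emph{extremal variety} of $X$ is
\[
\FF(X) = \overline{\textstyle\bigcup_{\Lambda \in \cU(X)} \LL_\Lambda}.
\]
The next lemma gives the easy direction of the classification. Part
(a) corresponds to \cite[Lemma 5.1(a)]{BLPS1}.

\begin{lemma}\label{lem:extremal}
In each of the following cases $X$ is of maximal sectional regularity.
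\begin{itemize}
\item[\rm (a)] $X$ contains, as a subscheme, a hypersurface of degree
$e$ in an $n$-plane $\FF$. Then $\FF(X) = \FF$.
\item[\rm (b)] $c=3$ and $X$ is a divisor of class $H+(d-3)F$ on
$Y = S(0^{n-2},1,1,1)$. Then $\FF(X) = Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\Xi$ is an irreducible family of $e$-secant lines to $X$
and that a general $\Lambda$ contains a member of $\Xi$. Then $X$ is of
maximal sectional regularity by \ref{not:curves}. The pairs
$(\LL,\Lambda)$ with $\LL \in \Xi$ and $\LL \subset \Lambda$ form an
irreducible variety. On its nonempty open subset where
$\Lambda \in \cU(X)$ we have $\LL = \LL_\Lambda$, by Lemma
\ref{lem:curve}. So $\FF(X)$ contains a general member of $\Xi$, and
hence every member.

(a) Let $\Xi$ consist of all lines of $\FF$. Every $\Lambda$ contains
one of them. This gives $\FF \subset \FF(X)$, and also
$\LL_\Lambda \subset \FF$ for all $\Lambda \in \cU(X)$.

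(b) The scroll $Y$ is the cone over the Segre variety
$\PP^1 \times \PP^2 \subset \PP^5$ with vertex an $(n-3)$-plane (empty
if $n=2$). Let $\Xi$ consist of the lines that miss the vertex and
project onto a line $\PP^1 \times \{y\}$. This family is irreducible
and covers $Y$ outside the vertex. Its members satisfy
$H \cdot \LL = F \cdot \LL = 1$, so $X \cdot \LL = d-2 = e$. A general
$\Lambda = \PP^4$ projects isomorphically onto a hyperplane of
$\PP^5$. That hyperplane contains some $\PP^1 \times \{y\}$, since this
imposes two linear conditions on $y \in \PP^2$. So $\Lambda$ contains a
member of $\Xi$, and $Y \subset \FF(X)$. Conversely, every
$\LL_\Lambda$ lies in $Y$, because $e>2$ and $Y$ is cut out by quadrics.
\end{proof}

\section{Classification of varieties of maximal sectional regularity}

\noindent The following theorem contains Theorems 6.3 and 7.1 of
\cite{BLPS1}. A morphism is called \emph{generically injective} along a
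scheme $D$ if it embeds a dense open subscheme of $D$; see Remark
\ref{rem:injective}.

\begin{theorem}\label{thm:main}
Let $X \subset \PP^r$ be a nondegenerate integral projective variety of
dimension $n \geq 2$, codimension $c \geq 3$ and degree $d \geq c+3$,
in any characteristic. If $X$ is of maximal sectional regularity, then
$\FF(X)$ is an $n$-plane, or $c=3$ and $\FF(X)$ is a scroll
$S(0^{n-2},1,1,1)$. The two cases are characterized as follows.
\begin{itemize}
\item[\rm (a)] These three conditions are equivalent:
\begin{itemize}
\item[\rm (i)] $X$ is of maximal sectional regularity and $\FF(X)$ is
an $n$-plane.
\item[\rm (ii)] For some $n$-plane $\FF$, the scheme $X \cap \FF$ is a
hypersurface of degree $d-c+1$ in $\FF$.
\item[\rm (iii)] $X$ is a cone over a curve of maximal regularity, or
$X = \pi_\Gamma(\wX)$, where
\begin{itemize}
\item[\rm 1.] $\wX = S(a_1,\dots,a_n) \subset \PP^{d+n-1}$ is a scroll
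with at least two positive $a_i$ (so it is smooth if $n=2$),
\item[\rm 2.] $D \subset \wX$ is an effective divisor of class
$H+(1-c)F$, and
\item[\rm 3.] $\Gamma \subset \langle D \rangle = \PP^{d-c+n-1}$ is a
$(d-c-2)$-plane disjoint from $\wX$ such that $\pi_\Gamma$ is
generically injective along $D$.
\end{itemize}
\end{itemize}
If they hold, then $\FF = \FF(X)$, and $X$ is not normal, hence
singular.
\item[\rm (b)] For $c=3$ and a scroll
$Y = S(0^{n-2},1,1,1) \subset \PP^r$, these two conditions are
equivalent:
\begin{itemize}
\item[\rm (i)] $X$ is of maximal sectional regularity and $\FF(X)=Y$.
\item[\rm (ii)] $X$ is a divisor of class $H+(d-3)F$ on $Y$.
\end{itemize}
If they hold and $n=2$, then $X$ is smooth.
\end{itemize}
\end{theorem}

The proof rests on two lemmas, for which we fix the following notation.

\begin{notation}\label{not:kernel}
Let $X$ be of maximal sectional regularity. By \ref{not:curves}(A),
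Proposition \ref{prop:normalization} applies. Let $\wX = S(\cE)$ and
$\Gamma$ be as given there.

(A) The space $V = H^0(\cO_{\PP^r}(1))$ is a subspace of $H^0(\cE)$.
Its zero locus in $\PP^{d+n-1}$ is $\Gamma$, so it generates $\cE$.
Define $\cK$ by
\[
0 \to \cK \to V \otimes \cO \to \cE \to 0 .
\]
Then $X$ is the union, over $t \in \PP^1$, of the linear spaces cut out
by the fibres $\cK_t \subset V$.

(B) The bundle $\cK$ has rank $c+1$, degree $-d$ and no nonzero
sections. Hence
\[
\cK = \cK_1 \oplus \cK_2, \qquad \cK_1 = \cO(-1)^m,
\]
where $\cK_2$ is a sum of line bundles of degree at most $-2$. As
$d>c+1$, we have $m \leq c$. Any subsheaf $\cO(-1)^j$ of $\cK$ is a
direct summand of $\cK_1$, since it maps to $\cK_2$ by zero and to
$\cK_1$ by a constant matrix.

(C) Let $W \subset V$ be a general subspace of dimension $n-1$, and let
$\Lambda$ be its zero locus in $\PP^r$. For fixed $t$, the map
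$W \to \cE_t$ fails to be injective only for a set of $W$ of
codimension two. So $W \otimes \cO$ is a subbundle of $\cE$, with
quotient $\cO(d)$. The preimage of $\Lambda$ in $\PP(\cE)$ is the
section defined by this quotient. The map $\PP(\cE) \to X$ is an
isomorphism outside a subset of $X$ of dimension at most $n-2$, and
$\Lambda$ misses this subset. Thus the section identifies $\PP^1$ with
$\cC_\Lambda$, and it identifies the linear forms on $\Lambda$ with
$V/W \subset R_d$. Dividing the last two terms of the sequence in (A)
by $W \otimes \cO$ gives
\begin{equation}\label{eq:samekernel}
0 \to \cK \to (V/W) \otimes \cO \to \cO(d) \to 0 .
\end{equation}
\end{notation}

\begin{lemma}\label{lem:dichotomy}
If $X$ is of maximal sectional regularity, then one of the following
holds.
\begin{itemize}
\item[\rm (a)] There is a nonzero $\sigma \in H^0(\cE(1-c))$ with
$\sigma R_{c-1} \subset V$.
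\item[\rm (b)] $c=3$ and $X$ is a divisor of class $H+(d-3)F$ on a
scroll $S(0^{n-2},1,1,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the globally generated bundle
\[
\cG := (V \otimes \cO)/\cK_1 = \textstyle\bigoplus_i \cO(g_i).
\]
It has rank $n+c+1-m$ and degree $m$, it satisfies $H^0(\cG)=V$, and it
maps onto $\cE$ with kernel $\cK_2$. For general $W$, let $\cG_W$ be
the cokernel of $W \otimes \cO \to \cG$.

By Lemma \ref{lem:curve}, $V/W$ contains a subspace $fR_{c-1}$, of
codimension two. By \eqref{eq:standard} and \eqref{eq:samekernel}, the
kernel of $fR_{c-1} \otimes \cO \to \cO(d)$ is a subsheaf
$\cO(-1)^{c-1}$ of $\cK$, and the quotient of $(V/W) \otimes \cO$ by it
is $\cO^2 \oplus \cO(c-1)$. This subsheaf is a summand of $\cK_1$. So
$m \in \{c-1,c\}$, and there is an exact sequence
\begin{equation}\label{eq:GW}
0 \to \cO(-1)^{m-c+1} \to \cO^2 \oplus \cO(c-1) \to \cG_W \to 0 .
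\end{equation}

If some $g_i \geq c-1$, take a nonzero $\sigma \in H^0(\cG(1-c))$. Then
$\sigma R_{c-1} \subset H^0(\cG) = V$. Since $V$ injects into
$H^0(\cE)$, the image of $\sigma$ in $H^0(\cE(1-c))$ is nonzero, and
(a) holds.

Assume from now on that all $g_i \leq c-2$. Let $k_0$, $k_1$, $k_2$ be
the numbers of indices with $g_i=0$, $g_i=1$, $g_i \geq 2$,
respectively. As $\sum g_i = m \geq c-1$, at least two $g_i$ are
positive, so $k_0 \leq n+c-1-m$. Now $\Hom(\cG,\cO)$ is a subspace of
$V^*$ of dimension $k_0$, and $\Hom(\cG_W,\cO)$ is its intersection
with the general subspace $W^\perp$ of codimension $n-1$. Hence
\[
\dim \Hom(\cG_W,\cO) = \max\{0,\,k_0-n+1\} \leq c-m .
\]
If $m=c-1$, the left side is $2$ by \eqref{eq:GW}, a contradiction.
Therefore $m=c$ and $\Hom(\cG_W,\cO)=0$.

Since $\Hom(\cO^2,\cO(1))$ has dimension $4$ and
$\Hom(\cO(-1),\cO(1))$ has dimension $3$, the sequence \eqref{eq:GW}
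yields a nonzero map $\cG_W \to \cO(1)$. Its image is globally
generated and is not isomorphic to $\cO$, so the map is onto. Thus a
general $W$ is annihilated by some surjection $\cG \to \cO(1)$.

Up to scalars, these surjections form a family of dimension
$2k_0+k_1-1$. Each of them maps $V$ onto $R_1$, so the subspaces $W$
that it annihilates have codimension $2(n-1)$ in the Grassmannian.
Consequently $2k_0+k_1-1 \geq 2(n-1)$. As $k_0+k_1+k_2 = n+1$, this
says that
\[
k_1 + 2k_2 \leq 3 .
\]
If $k_2=1$, then $k_1 \leq 1$, and $\sum g_i = c$ forces some
$g_i \geq c-1$, which we have excluded. So $k_2=0$ and
$c = k_1 \leq 3$. Hence $c=3$, $\cG = \cO^{n-2} \oplus \cO(1)^3$ and
$\cK_2 = \cO(3-d)$. The sequence
$0 \to \cO(3-d) \to \cG \to \cE \to 0$ exhibits $\PP(\cE)$ as a divisor
of class $H+(d-3)F$ on $\PP(\cG)$. Its image in $S(\cG) \subset \PP^r$
is $X$, so (b) holds.
\end{proof}

\begin{lemma}\label{lem:linear}
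In case {\rm (a)} of Lemma \ref{lem:dichotomy}, conditions {\rm (ii)}
and {\rm (iii)} of Theorem \ref{thm:main}{\rm (a)} hold, and $X$ is not
normal.
\end{lemma}

\begin{proof}
The space $U = \sigma R_{c-1} \subset V$ has dimension $c$, so it cuts
out an $n$-plane $\FF \subset \PP^r$. As $R_{c-1}$ has no base points,
the scheme-theoretic preimage of $\FF$ in $\PP(\cE)$ is the divisor $D$
of $\sigma$. Its class is $H+(1-c)F$, and the elements of $H^0(\cE)$
vanishing on $D$ are exactly those of $U$.

\smallskip
\emph{Condition} (ii). For general $\Lambda$, the intersection
$\FF \cap \Lambda$ is a general line of $\FF$. On
$\cC_\Lambda = \PP^1$ the space $U$ restricts to $fR_{c-1}$, where
$f \in R_e$ is the restriction of $\sigma$. We have $f \neq 0$ because
$\cC_\Lambda$ is not a line. So a general line of $\FF$ meets $X$ in a
scheme of length exactly $e$. Let $J$ be the image of the ideal of $X$
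in the coordinate ring of $\FF$, and write $J = hJ'$, where $h$ is the
greatest common divisor of the elements of $J$. The zero set of $J'$
has codimension at least two and misses a general line, so
$\deg h = e$. To get $J=(h)$, it suffices to find a nonzero form of
degree $e$ in $J$.

The kernel $\cN$ of $U \otimes \cO \to \cE$ is $\cO(-1)^{c-1}$, by
\eqref{eq:standard}. So \ref{not:kernel}(B) gives
\[
\cK = \cN \oplus \cO(-a) \oplus \cO(-b), \qquad a,b \geq 1, \quad
a+b = e .
\]
The last two summands are embedded in $V \otimes \cO$ by elements
$A \in R_a \otimes V$ and $B \in R_b \otimes V$. These are binary forms
whose coefficients are linear forms on $\PP^r$. Their resultant
$\Theta$ is a form of degree $e$ on $\PP^r$. It vanishes at $x$ exactly
when $A(t,x)=B(t,x)=0$ for some $t \in \PP^1$. By \ref{not:kernel}(A),
$\Theta$ vanishes on $X$. The forms in $\cN_t \subset U$ vanish on all
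of $\FF$, so conversely every zero of $\Theta$ in $\FF$ lies on $X$. As
$\FF \not\subset X$, we get $0 \neq \Theta|_\FF \in J$, as required.

\smallskip
\emph{Condition} (iii). Suppose that $\cE$ has only one positive
summand. Then the $(n-1)$-planes covering $X$ all contain the image of
the vertex of $\wX$, which is an $(n-2)$-plane. A general $\Lambda$ is
complementary to it, so $X$ is a cone over $\cC_\Lambda$.

Otherwise we regard $D$ as a divisor on $\wX$. Its span is the zero
locus of $U$ in $\PP^{d+n-1}$, and this contains $\Gamma$ because
$U \subset V$. The finite map $\wX \to X$ is an isomorphism outside
$\Sing(X)$, which has dimension at most $n-2$. So $\pi_\Gamma$ is
generically injective along $D$.

\smallskip
\emph{Non-normality.} As in \cite[Theorem 5.4]{BLPS1}, we use that a
hypersurface in $\PP^n$ is linearly normal, so that
$h^0(\cO_{X \cap \FF}(1)) = n+1$. If $X$ were normal, then
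$H^0(\cO_X(1)) = H^0(\cE)$ would have dimension $d+n$. A section
vanishing on $X \cap \FF$ vanishes on $D$ and so lies in $U$. This
gives $d+n \leq c+n+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be of maximal sectional regularity. In case (a) of Lemma
\ref{lem:dichotomy}, Lemma \ref{lem:linear} gives (a)(ii), (a)(iii) and
non-normality, and Lemma \ref{lem:extremal}(a) gives $\FF(X)=\FF$. In
case (b) of Lemma \ref{lem:dichotomy}, condition (b)(ii) holds for some
scroll, and this scroll is $\FF(X)$ by Lemma \ref{lem:extremal}(b).
This proves the first assertion. The two cases are distinguished by
$\dim \FF(X)$, so in each of (a) and (b) condition (i) implies the
others. In both parts (ii) implies (i), by Lemma \ref{lem:extremal},
which also shows that the $n$-plane in (a)(ii) is $\FF(X)$.

Next assume (a)(iii). To obtain (a)(i), we verify the hypothesis of
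Lemma \ref{lem:extremal}(a). If $X$ is a cone over a curve $\cC$ with
$e$-secant line $\LL$, then the cone over $\cC \cap \LL$ is a
hypersurface of degree $e$ in the $n$-plane spanned by $\LL$ and the
vertex. In the other case $D$ has degree $d+1-c=e$. Its span has
codimension $h^0(\cO(c-1)) = c$, so $\pi_\Gamma$ maps
$\langle D \rangle$ onto an $n$-plane $\FF$. The map $D \to \FF$ is
finite and embeds a dense open subscheme. Its scheme-theoretic image is
therefore a hypersurface of degree $e$ in $\FF$, and it lies in $X$.

Finally, assume (b)(ii) with $n=2$. Then $Y = \PP^1 \times \PP^2$, and
$X$ has an equation $f_0y_0+f_1y_1+f_2y_2=0$ with $f_i \in R_{d-2}$.
Since $X$ is irreducible, the $f_i$ have no common zero. Hence $X$ is a
$\PP^1$-bundle over $\PP^1$, and it is smooth.
\end{proof}

\begin{remark}\label{rem:injective}
In \cite{BLPS1}, generic injectivity along $D$ is used to conclude that
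$D$ and its image have the same degree. This agrees with our
scheme-theoretic definition. Injectivity on points would not be enough
for (a)(iii) to imply (a)(i). For an example, let $s,t$ be coordinates
on $\PP^1$, write $H^0(\cO(3) \oplus \cO(4)) = R_3u \oplus R_4v$, and
take
\[
\sigma = s^2v, \qquad
V = \langle s^3u,\ t^3u,\ s^2tu+t^4v \rangle \oplus \sigma R_2 .
\]
Then $V$ maps $S(3,4)$ finitely and birationally onto a surface
$X \subset \PP^5$ of degree $7$. This map is injective on the points of
$D = \{\sigma=0\}$. But no element of $V$ has a term linear in $s$, so
the map is ramified along the ruling $s=0$. Thus $X$ is singular along
a line, and it is not of maximal sectional regularity.
\end{remark}

\end{document}
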